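# A short proof of the classification of four-dimensional $\kappa$-noncollapsed steady gradient Ricci solitons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deng proved that a four-dimensional $\kappa$-noncollapsed steady gradient Ricci soliton with positive curvature operator is the Bryant soliton or one of Lai's examples, and that a real number, the phase, parametrizes these examples. We give a short proof, starting as he does from Fang's $O(3)$-symmetry theorem. The new ingredient is a universal gradient estimate on the potential levels, which replaces the asymptotic analysis of the ends. No reflection symmetry has to be proved.

## 1. Introduction

A steady gradient Ricci soliton is a complete Riemannian manifold $(M,g)$ with a function $f$ satisfying $\mathrm{Ric}=\nabla^2f$. The $\kappa$-noncollapsed ones are natural singularity models for the Ricci flow. In dimension three the only nonflat example is the Bryant soliton $\mathrm{Bry}^3$, by Brendle [Br]. In dimension four, Lai [L] constructed examples with $O(3)\times\mathbb Z_2$ symmetry joining $\mathrm{Bry}^4$ to $\mathrm{Bry}^3\times\mathbb R$. Haslhofer [Has] conjectured that they complete the list. Fang [F1] proved $O(3)$-symmetry, Deng [D] then obtained the classification, and Fang [F2] gave a second proof.

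Let $\mathcal S$ be the class of four-dimensional $\kappa$-noncollapsed steady gradient Ricci solitons with positive curvature operator. We normalize them by
$$R+|\nabla f|^2=1,\qquad \min f=f(o)=0 .$$
Let $\mathcal L$ be the set of isometry classes of those limits of Lai's expander paths which have positive curvature operator and are not rotationally symmetric; see Section 7.

By Fang's theorem, each level $\Sigma_s=\{f=s\}$ has a metric $\gamma=dz^2+r^2g_{S^2}$. Its sectional curvatures are $K_m=-r_{zz}/r$ and $K_o=(1-r_z^2)/r^2$. Put
$$p=r_z,\qquad y=r^2/2,\qquad J=r^2K_m,\qquad H=J-p^2=-y_{zz}.$$
The largest orbit of a level is its *equator*. We write $t$ and $j$ for the values of $y$ and $J$ there, and $u=\log t$. Thus $j=K_m/K_o$ at the equator. The following is [D, Theorem 1.4].

**Theorem 1.1.** *Every soliton in $\mathcal S$ is isometric to $\mathrm{Bry}^4$ or to a member of $\mathcal L$. Except on $\mathrm{Bry}^4$, the phase*
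$$\Theta=\lim_{u\to\infty}\big(j^{-1}-2u-3\log u\big)$$
*exists, and $\Theta:\mathcal L\to\mathbb R$ is a bijection.*

The proofs in [D, F2] begin with sharp asymptotics for the center, the intermediate region and the tips. These rest on the barriers and spectral analysis of [ABDS, MMS]; see also [HHS, X]. Both proofs then establish reflection symmetry, define the phase, and compare two ends with equal phase. A further analysis gives the continuity of the phase along Lai's family. We replace the asymptotic analysis by the following estimate.

**Theorem 1.2.** *There are universal constants $g_*,C>0$ such that, on every soliton in $\mathcal S$,*
$$|rH_z|\le C\,\big(J+p^2+r^{-1/2}\big)^{5/2}\qquad\text{wherever}\quad J+p^2+r^{-1/2}<g_* .$$

The proof is a maximum principle argument, in the spirit of the gradient estimates of Huisken and Sinestrari [HS]. Integration along one meridian then determines the shape of a level from the single number $j$. Since the constants are universal, the existence of the phase and its continuity come from the same formula. Two ends with equal phase are compared by a maximum principle for the difference of the functions $H$. This comparison needs no reflection symmetry, which instead becomes a consequence of Theorem 1.1.

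Several parts of the argument come from [D]: the phase, the plan of proving its realization and its rigidity, the $L^1$ estimate on the caps, and the harmonic map argument of Section 6. The last also appears in [F2], and it uses a contraction condition studied by Lee and Wan [LW]. We prove these parts in the form we need. The evolution of $(r^2)_{zz}$ was used in [BDS], and the Gaussian projection in Section 4 is familiar from [ABDS]. Lemma 4.2 is a short version of the two-point comparisons in [D, X]. Beyond standard Ricci flow theory, the proof of Theorem 1.1 quotes only Theorems 2.1, 2.2 and 7.1, which are also the starting points of [D].

**Corollary 1.3.** *Let $(M^4,g,f)$ be a $\kappa$-noncollapsed steady gradient Ricci soliton with nonnegative sectional curvature. If $\mathrm{Ric}>0$, assume that it has an isometric $O(3)$-action equivalent to the standard one on $\mathbb R\oplus\mathbb R^3$. Then, up to scaling, $M$ is $\mathbb R^4$, $\mathrm{Bry}^3\times\mathbb R$, $\mathrm{Bry}^4$, or a member of $\mathcal L$.*

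In [D, Theorem 1.5] the assumption on the action is removed, by checking in [D, Appendix B] that Fang's construction works under nonnegative sectional curvature. We have no shorter proof of that extension of Fang's theorem, and we do not reprove it. Theorem 1.1 does not depend on it.

Section 2 derives the equations of the levels, and Section 3 proves Theorem 1.2. The phase is constructed in Section 4. Sections 5 and 6 show that it determines the soliton. Section 7 realizes every phase and completes the proofs.

## 2. Geometry of the potential levels

### 2.1. Symmetry and curvature bounds

**Theorem 2.1** (Fang [F1, Theorem 1.1, Proposition 7.6]). *Every $M\in\mathcal S$ has an isometric $O(3)$-action which preserves $f$ and is equivariantly diffeomorphic to the standard action on $\mathbb R\oplus\mathbb R^3$. The function $f$ is proper and has a single critical point.*

**Theorem 2.2** (Chan, Ma and Zhang [CMZ, Theorems 1.2, 1.3, 1.5, Corollary 5.4]). *The tangent flow at infinity of $M\in\mathcal S$ is $S^3\times\mathbb R$ if $M=\mathrm{Bry}^4$, and $S^2\times\mathbb R^2$ otherwise. In the second case, for every $x_i\to\infty$, a subsequence of $(M,R(x_i)g,x_i)$ converges smoothly to $S^2\times\mathbb R^2$ or to $\mathrm{Bry}^3\times\mathbb R$.*

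The entropy of the tangent flow bounds the Nash entropy from below [CMZ2], so one $\kappa$ works for all of $\mathcal S$. Hence Perelman's compactness theorem ([P, §11], [CMZ, Appendix A]) applies to the whole class. It gives universal constants such that
$$|\nabla^k\mathrm{Rm}|\le C_kR^{1+k/2},\qquad R(x)\le \varrho^{-2}\ \Longrightarrow\ R\le C(A)\varrho^{-2}\ \text{ on }B(x,A\varrho).\tag{2.1}$$
All constants are universal until the end of Section 4.1.

**Lemma 2.3.** *We have $Rr^2\le C$.*

*Proof.* Off the axis, $g$ is a warped product $h+r^2g_{S^2}$. Its positive curvature gives $|\nabla r|\le1$. Suppose that $Rr^2\to\infty$ at points $x_i\in M_i$. Rescale by $R(x_i)$ and take a limit of the canonical flows.

The distribution tangent to the orbits has covariant derivative $O(1/r)$ and sectional curvature $O(1/r^2)$. So the universal cover of the limit is $\mathbb R^2\times N$, with $\mathbb R^2$ tangent to the limit distribution. The surface $N$ is a nonflat no�collapsed ancient solution satisfying the Harnack inequality, hence a round sphere [P, §11].

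Minimizing geodesics from $x_i$ to distant orbits are perpendicular to all orbits. They produce a ray in the limit tangent to $N$, which is impossible. ∎

### 2.2. Evolution of the levels

For $s>0$ the level $\Sigma_s$ is a three-sphere which meets the axis in two poles. Its second fundamental form $\mathrm{Ric}/|\nabla f|$ is positive, so $K_m,K_o>0$. Hence $r$ is strictly concave in $z$, $|p|\le1$, and the equator is unique and depends smoothly on $s$.

We identify the levels by the flow of $Z=\nabla f/|\nabla f|^2$. Then
$$Z\gamma=2\,\mathrm{Ric}_\gamma+2E,\qquad E=|\nabla f|^{-2}\mathrm{Ric}|_{T\Sigma}-\mathrm{Ric}_\gamma .$$
Define the intrinsic tensor $\mathcal P(\gamma)=\Delta\mathrm{Ric}_\gamma+2\,\mathrm{Rm}_\gamma(\mathrm{Ric}_\gamma)-\frac12\nabla^2R_\gamma$.

**Lemma 2.4.** *We have $E\ge0$. Where $R\le\frac12$, the following hold, with derivatives taken along the level:*
$$|\nabla^k\mathrm{Rm}_\gamma|\le C_kR^{1+k/2},\qquad |R-R_\gamma|\le CR^{3/2},\qquad |\nabla^k(E-\mathcal P(\gamma))|\le C_kR^{(5+k)/2}.$$

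*Proof.* Let $A=\mathrm{Ric}|_{T\Sigma}$, $n=\nabla f/|\nabla f|$ and $B=\mathrm{Rm}(\cdot,\nabla f,\nabla f,\cdot)\ge0$. The Gauss equation and $R+|\nabla f|^2=1$ give
$$|\nabla f|^2E=B+\mathrm{Ric}(n,n)A+A^2\ge0 .$$
On a steady soliton, Hamilton's identity reads $B=\Delta\mathrm{Ric}+2\mathrm{Rm}(\mathrm{Ric})-\frac12\nabla^2R-\mathrm{Ric}^2$.

Rescale $g$ by $R(x)$ and $f$ by $R(x)^{1/2}$. By (2.1), the Hessian of the new potential and all its derivatives are $O(R^{1/2})$ at $x$. Its gradient has squared length $1-R$. So every jet of the rescaled metric at $x$ differs by $O(R^{1/2})$ from that of the product of the level with a line. On this product, the expression above for $E$ equals $\mathcal P(\gamma)$. Scaling back proves the estimates. ∎

Let $E_m,E_o$ be the meridional and orbital eigenvalues of $E$. The corresponding unit vectors are parallel along meridians. So the two lemmas give, when $r$ exceeds a universal constant,
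$$|\partial_z^{k+1}r|\le C_kr^{-k},\qquad |\partial_z^kE_m|+|\partial_z^kE_o|\le C_kr^{-4-k}\qquad(k\ge0).\tag{2.2}$$

Put $k_m=2K_m+E_m$, $k_o=K_m+K_o+E_o$ and $e=r^2E_o$. Then $Zr=k_or$ and $Z\partial_z=\partial_zZ-k_m\partial_z$. Differentiating, we obtain
$$Zy=1+H+e,\qquad Zy_z=H_z+e_z-k_my_z,\tag{2.3}$$
$$-ZH=H_{zz}-\frac{2p}{r}H_z+\frac{4J(J+p^2)}{r^2}+\big(e_{zz}+2E_mH-y_z\partial_zE_m\big),\tag{2.4}$$
$$-Zp=p_{zz}+\frac{(1-p^2)p}{r^2}+O(r^{-4}).\tag{2.5}$$
In particular,
$$\nu:=\frac{dt}{ds}=1+j+e|_{\rm equator}\ge1 .\tag{2.6}$$
Thus $t\ge s$, and $\nu\le C$ for large $t$. We write $\lambda=1/\nu$.

## 3. The gradient estimate

*Proof of Theorem 1.2.* Fix $\varepsilon>0$ and a small universal $\theta>0$. Put
$$W=rH_z,\qquad G=J+p^2+r^{-1/2}+\varepsilon t^\theta,\qquad \Box=-r^2(Z+\partial_z^2)+4pr\,\partial_z .$$
We work on $\{G\le g_0\}$, where $g_0$ is small and universal. This set is compact. On it $r$ is large, so (2.2) holds and $|W|\le C$. No constant below depends on $\varepsilon$.

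*Step 1. Evolution equations.* From (2.3)–(2.5) and $rp_z=-J$ we get
$$\Box(J+p^2)=4p^2(1-p^2-3J)+2pW+O(r^{-2}),\qquad \Box r=r\big(-1+5p^2+O(r^{-2})\big).$$
The second equation gives $\Box r^{-1/2}\ge\frac14r^{-1/2}$, which absorbs the error in the first. Also $\Box t^\theta\ge-C\theta t^\theta$, because $r^2\le2t$. Hence
$$\Box G\ge-W^2-C\theta G,\qquad rG_z=W+O(G^{3/2}).\tag{3.1}$$
Differentiating (2.4) once gives
$$\Box W=(-1+12J+11p^2)W-16pJ(2J+p^2)+O(r^{-2}).$$
Therefore $\Box|W|\le-(1-CG)|W|+CG^{5/2}$ where $W\ne0$.

*Step 2. Barriers.* Let $\phi=\Lambda G^a$, where $\frac34\le a\le\frac52$ and $\Lambda\ge\Lambda_0$, with $\Lambda_0$ large and universal. Let $g\le g_0$. Suppose that $|W|<\phi$ holds on $\{G=g\}$ but not on all of $\{G\le g\}$.

At a highest point of failure we have $|W|=\phi$ and $\Box(|W|-\phi)\ge0$. Divide by $\phi$ and use Step 1. For $g_0,\theta$ small and $\Lambda_0$ large, this gives
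$$\frac12\le a\frac{W^2}{G}+a(a-1)\frac{(rG_z)^2}{G^2}.\tag{3.2}$$
If $a=\frac34$, then (3.1) bounds the right side by $CG$, so (3.2) is impossible. If $a>1$, then (3.1) and (3.2) imply
$$1\le C\,(G+a-1)\,\frac{\phi^2}{G^2}.\tag{3.3}$$

*Step 3. Three comparisons.* First take $a=\frac34$ and $g=g_0$, with $\Lambda_1$ large. We obtain $|W|\le\Lambda_1G^{3/4}$ on $\{G\le g_0\}$.

Next take $a=1+\alpha$ and $g=g_1$, with $\Lambda_2$ determined by $\phi(g_1)=2\Lambda_1g_1^{3/4}$. Since $\phi/G$ increases with $G$, the right side of (3.3) is at most $C\Lambda_1^2(g_1+\alpha)g_1^{-1/2}$. This is less than $1$ if we choose first $g_1$ and then $\alpha$ small. So $|W|\le\Lambda_2G^{1+\alpha}$ on $\{G\le g_1\}$.

Finally take $a=\frac52$ and $g=g_*$, with $\phi(g_*)=2\Lambda_2g_*^{1+\alpha}$. The right side of (3.3) is at most $C\Lambda_2^2g_*^{2\alpha}$, which is less than $1$ for small $g_*$. So $|W|\le CG^{5/2}$ on $\{G\le g_*\}$. Now let $\varepsilon\to0$. ∎

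On either side of the equator, $q=|p|$ is a monotone parameter along the meridian, and
$$|dz|=\frac{r\,dq}{J},\qquad \frac{d\log r}{dq}=-\frac qJ,\qquad\Big|\frac{dH}{dq}\Big|=\frac{|rH_z|}{J}.\tag{3.4}$$
Fix small universal constants $p_0$ and $\epsilon_0\ll p_0^2$. We call a level *good* if $t^{-1/4}\le j\le\epsilon_0$. The *thick part* of a level is $\{y\ge t/2\}$.

**Proposition 3.1.** *On a good level, wherever $|p|\le p_0$,*
$$H=j+O\big((j+p^2)^2\big),\qquad r^2(j+p^2)=2jt\,\big(1+O(p^2)\big).\tag{3.5}$$
*On its thick part, $p^2\le Cj$, $H=j+O(j^2)$ and $|rH_z|\le Cj^{5/2}$.*

*Proof.* Consider the largest interval $[0,q_1]\subset[0,p_0]$ on which
$$|H-j|\le\tfrac12(j+q^2),\qquad r^{-1/2}\le2(j+q^2).$$
On it, both $J$ and $J+q^2+r^{-1/2}$ are comparable to $j+q^2$. Theorem 1.2 and (3.4) give $|dH/dq|\le C(j+q^2)^{3/2}$, and hence the first formula. Then $q/J=q/(j+q^2)+O(q)$, and integration gives the second.

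These formulas strictly improve both inequalities. For the second inequality, note that
$$r^{-1/2}\le t^{-1/4}\big((j+q^2)/j\big)^{1/4}\le j+q^2 .$$
Hence $q_1=p_0$. The assertions about the thick part follow. ∎

## 4. The phase of an end

### 4.1. A uniform formula for the phase

On a good level, choose the origin of $z$ so that $r(\sqrt t)=r(-\sqrt t)$. By strict concavity this origin is unique and depends smoothly on $s$. Put
$$\xi=z/\sqrt t,\qquad w=y/t,\qquad\tau=-u,\qquad V=\sqrt t\,Zz .$$
Primes denote $\xi$-derivatives, so $H=-w''$ and $p^2=w'^2/(2w)$. Since $-tZ=\nu\partial_\tau-(V-\nu\xi/2)\partial_\xi$, the equations of Section 2 become
$$\nu w_\tau=(V-\nu\xi/2)w'+\nu w-1-H-e,\qquad V'=J/w+tE_m,\tag{4.1}$$
$$\nu H_\tau=H''+\Big(V-\frac{\nu\xi}2-\frac{w'}w\Big)H'+S+\mathfrak e,\qquad S=\frac{2(H+p^2)(H+2p^2)}{w}.\tag{4.2}$$
Here $\mathfrak e$ is $t$ times the last bracket in (2.4). It is $O(1/t)$ on the thick part.

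Write $[\,\cdot\,]$ for the value at $\xi=1$ minus the value at $\xi=-1$. Since $[w]=0$ on every good level, (4.1) gives
$$V(0)[w']=\big[H+e-(V-V(0)-\nu\xi/2)w'\big].\tag{4.3}$$

On the thick part, Proposition 3.1 gives $|H'|\le Cj^{5/2}$. Using $[w]=0$ and $\max w=1$, we obtain
$$H=j+O\big(j^{5/2}(1+|\xi|)\big),\qquad w'=-j\xi+O\big(j^{5/2}(1+\xi^2)\big),\qquad w=1-\tfrac12j\xi^2+O\big(j^{5/2}(1+|\xi|^3)\big).\tag{4.4}$$
Also $V'=O(j)$, and (4.3) gives $V(0)=O(j)$. Thus $|V|\le Cj(1+|\xi|)$.

**Proposition 4.1.** *Suppose that $2t^{-1/4}\le j\le\epsilon_0/2$ on some level. Then all higher levels are good and $\Theta$ exists. On this level and on all higher ones,*
$$\big|\Theta-\big(j^{-1}+3\log(2j)-2u\big)\big|\le Cj^{1/2}.\tag{4.5}$$

*Proof.* On a good level we have $1/t\le j^4$. So (4.2) and (4.4) give, on the thick part,
$$\nu H_\tau=H''-\tfrac\xi2H'+2j^2+4j^3\xi^2+O\big(j^{7/2}(1+\xi^4)\big).$$
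Let $d\mu=(4\pi)^{-1/2}e^{-\xi^2/4}d\xi$. Let $\chi$ be a cutoff equal to $1$ on $[\frac34,1]$ and to $0$ below $\frac12$. Set
$$m=\int\chi(w)H\,d\mu=j+O(j^{5/2}).$$
The terms containing derivatives of $\chi$ are supported in $|\xi|\ge cj^{-1/2}$, so they contribute $O(e^{-c/j})$. Since $\int\xi^2d\mu=2$, we get $\nu m_\tau=2j^2+8j^3+O(j^{7/2})$. Together with (2.6), this yields
$$(1/m)_u=2+6m+O(m^{3/2}).$$

Hence $1/m$ increases at a rate between $1$ and $3$ as long as the levels are good. This keeps $j$ strictly between $e^{-u/4}$ and $\epsilon_0$, so all higher levels are good. Moreover,
$$\frac{d}{du}\Big(\frac1m+3\log(2m)-2u\Big)=O(m^{3/2}),\qquad\int_u^\infty m^{3/2}\le Cm(u)^{1/2}.$$
The expression in parentheses therefore converges. Its limit is $\Theta$, because $2um\to1$. This proves (4.5). ∎

### 4.2. Existence of the phase

From now on constants may depend on the soliton. Let $L(s)$ be the length of a meridian of $\Sigma_s$. It increases with $s$, since $k_m>0$.

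**Lemma 4.2.** *Every $M\in\mathcal S$ has arbitrarily high levels with $j>2t^{-1/4}$.*

*Proof.* We first check that $L\le Cs$ for large $s$. The fixed set of a subgroup $O(2)$ is a complete totally geodesic plane of positive curvature. On it $f$ is convex and proper, so it grows at least linearly. Hence the part of the plane where $f\le2s$ has area at most $Cs^2$. By the coarea formula, this area is at least $2sL(s)$.

Suppose now that $j\le2t^{-1/4}$ on all high levels. We claim that $J<3(t^{-1/8}+q)^2$ on the thick part, as long as $q\le p_0$. At a first point of equality, Theorem 1.2 and (3.4) would give
$$dJ/dq\le2q+C(t^{-1/8}+q)^3<6(t^{-1/8}+q),$$
which is a contradiction. Integrating $d\log r/dq=-q/J$ then shows that $q\le Ct^{-1/8}$ on the whole thick part. There we now have
$$|H|\le Ct^{-1/4},\qquad |H_z|+|e_z|\le Ct^{-9/8},\qquad 0<k_m\le Ct^{-5/4}.$$

By (2.3) and (2.6), the flow of $Z$ preserves the thick parts of high levels. Consider the trajectories starting in the thick part of a level with $t=t_0$. By (2.3), $y_z$ converges along each of them, and its limit is
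$$\big(1+O(t_0^{-1/4})\big)\,y_z|_{t_0}+O(t_0^{-1/8}).$$
Two such trajectories on the same meridian stay at bounded distance, because $k_m$ is integrable. Also $y_{zz}=-H\to0$. So all the limits agree.

Since $y_z=0$ at the equator, it follows that $|y_z|\le Ct_0^{-1/8}$ on the thick part of the initial level. But there $y$ drops by $t_0/2$ over a length at most $Ct_0$. This is impossible for large $t_0$. ∎

**Proposition 4.3.** *Let $M\in\mathcal S$ be different from $\mathrm{Bry}^4$. Then $\Theta$ exists, is an isometry invariant, and satisfies*
$$j^{-1}=2u+3\log u+\Theta+O(u^{-1/2}).\tag{4.6}$$
*On high levels we have $s\sim t$ and*
$$L\le C\sqrt{tu},\qquad r^2p^2\le Ct/u,\qquad R\le Cu/t,\qquad\mu_2\ge c/(tu),\tag{4.7}$$
*where $\mu_2$ is the second smallest eigenvalue of $\mathrm{Ric}$.*

*Proof.* At the equator, $R$ is comparable to $1/t$ by Lemmas 2.3 and 2.4. By Theorem 2.2 and the proof of Lemma 2.4, the rescaled levels based at the equators subconverge to $S^2\times\mathbb R$ or to $\mathrm{Bry}^3$. The equators converge to a compact totally geodesic surface. Since $\mathrm{Bry}^3$ has a strictly convex function, the limit is the cylinder, and $j\to0$. Lemma 4.2 and Proposition 4.1 now give (4.6), and (2.6) gives $s\sim t$.

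An isometry preserves $f$, because $\mathrm{Ric}>0$ excludes parallel vector fields. Wherever $\mathrm{Ric}_\gamma$ is not scalar, its double eigenspace is tangent to the orbits. So an isometry maps a high equator to an orbit. This orbit is totally geodesic in its level, hence is the equator. Thus $t$, $j$ and $\Theta$ are preserved.

The first two bounds in (4.7) follow from (3.4), (3.5) and concavity. On $\{|p|\le p_0\}$ we have $r^2\ge cjt$. The two caps $\{|p|\ge p_0\}$ have diameter at most $C\sqrt{jt}$. So Lemma 2.3 and (2.1) give $R\le C/(jt)$.

Since $E\ge0$, we have $\mathrm{Ric}|_{T\Sigma}\ge\frac12\mathrm{Ric}_\gamma\ge\frac12K_m\gamma$, and so $\mu_2\ge\frac12K_m$. By (3.5), $K_m\ge cj/t$ on $\{|p|\le p_0\}$. At $|p|=p_0$, both $K_m$ and $R$ are comparable to $1/(jt)$. The limits based at these points thus have Ricci tensor of rank at least three, so they are $\mathrm{Bry}^3\times\mathbb R$. Therefore $\mu_2\ge c/(jt)$ on the caps. ∎

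## 5. Two ends with the same phase

Fix $M_1,M_2\in\mathcal S$, both different from $\mathrm{Bry}^4$, with the same phase. Orient their axes arbitrarily. We compare levels with the same large value of $u$, and $\delta$ denotes the first quantity minus the second. By (4.6),
$$j_i\sim(2u)^{-1},\qquad\delta j=O(u^{-5/2}).$$

We write $O_\beta$ for a quantity bounded by $C_\epsilon e^{(\epsilon-\beta)u}$ for every $\epsilon>0$. In particular, powers of $u$ are $O_0$. Let $\rho=r/\sqrt t$, extended by zero beyond the poles.

Call $\beta\ge0$ *admissible* if $\delta\rho=O_\beta$ uniformly in $\xi$, and the $\xi$-coordinates of corresponding poles differ by $O_\beta$. By (4.7), $0$ is admissible. We will increase $\beta$ in fixed steps.

Let $\ell$ be the distance to the left pole divided by $\sqrt t$, on the part $\xi\le1$ of a level. The right pole is treated in the same way.

**Lemma 5.1.** *Let $\beta$ be admissible, and compare two points with $\delta\ell=O_\beta$. Then the differences of $\rho$, $\rho/\ell$, $tK_m$, $tK_o$ and all their $\xi$-derivatives are $O_\beta$. The differences of $t^2E_m$, $t^2E_o$ and all their $\xi$-derivatives are $O_{\min(\beta,1/2)}$.*

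*Proof.* By (4.7), Lemma 2.4 and $\rho''=-tK_m\rho$, all derivatives of these functions are $O_0$. So we may assume that $\delta\ell=0$. The Landau–Kolmogorov interpolation inequality then shows that all derivatives of $\delta\rho$ are $O_\beta$.

The same holds for $\rho/\ell=\int_0^1\rho'(a\ell)\,da$. This function is at least $cu^{-1/2}$, by concavity.

Each eigenvalue of $\mathrm{Rm}$ or $\mathcal P$ for the metric $\gamma/t$ has the form $Q/\rho^4$, where $Q$ is a fixed polynomial in $\rho$ and its derivatives. The function $Q$ vanishes to fourth order at $\ell=0$. By Taylor's formula, $Q/\ell^4$ is a weighted average of $\partial_\ell^4Q$. So $Q/\rho^4=(Q/\ell^4)(\ell/\rho)^4$ and its derivatives have differences $O_\beta$. Finally, $t^2(E-\mathcal P)=O_{1/2}$ with all derivatives, by Lemma 2.4. ∎

### 5.1. The central region

Fix a small $\sigma\in(0,\frac1{64})$, to be specified in the next proof. If $\beta\le\frac54$ is admissible, Lemma 5.1 shows that the differences of $tE_m$, $tE_o$ and their derivatives are $O_{\beta+2\sigma}$.

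**Lemma 5.2.** *If $\beta\le\frac54$ is admissible, then $\delta\nu$, $\delta w$ and $\delta w'$ are $O_{\beta+\sigma}$ on $\xi^2\le16\sigma u$.*

*Proof.* We work on $\mathcal D=\{\xi^2\le64\sigma u\}$, which lies in both thick parts. Let $\phi=\delta H$, and let $N(\xi,u)$ be the maximum of $|\phi(\cdot,u)|$ over the interval centered at $0$ of radius $\max(|\xi|,1)$.

*Step 1. The equation for $\phi$.* Both $\delta w$ and $\delta w'$ vanish somewhere in $[-1,1]$, because $\max w_i=1$ and $[w_i]=0$. Hence
$$|\delta w'|\le C(1+|\xi|)N,\qquad|\delta w|\le C(1+\xi^2)N,\qquad|\delta p^2|\le C\sigma N .$$
The two equators are at distance at most $CuN$ in $\xi$, and $|H_i'|\le Cu^{-5/2}$. So (2.6), (4.1) and (4.3) give
$$|\delta\nu|\le2N+O_{\beta+2\sigma},\qquad|\delta V|\le CuN+O_{\beta+2\sigma}.$$

On $\mathcal D$ we have $H_i\sim(2u)^{-1}$, $p_i^2\le C\sigma/u$ and $1-w_i\le C\sigma$. Therefore
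$$|\delta S|\le(2+C\sigma)N/u .$$
Interpolation between $|H_i'|\le Cu^{-5/2}$ and $|H_i'''|\le C$ gives $|H_i''|\le Cu^{-5/4}$.

Divide (4.2) by $\nu$ and subtract. The differences of the coefficients multiply $H_2'$, $H_2''$, $S_2$ or $\mathfrak e_2$, so they contribute $o(N/u)+O_{\beta+2\sigma}$. For small $\sigma$ and large $u$ we obtain
$$|\phi_\tau-\lambda_1\phi''-b\,\phi'|\le\frac{9}{4u}N+O_{\beta+2\sigma},\qquad b=-\frac\xi2+O\Big(\frac{1+|\xi|}u\Big).\tag{5.1}$$
We also have two a priori bounds on $\mathcal D$:
$$\phi=O_\beta,\qquad|\phi|\le Cu^{-5/2}(1+|\xi|).\tag{5.2}$$
The first comes from Lemma 5.1. The second comes from (4.4) and the equality of the phases.

*Step 2. A barrier.* Let $\omega>0$ be smooth, even, nondecreasing in $|\xi|$, constant on $[-1,1]$, and equal to $e^{\xi^2/16}$ for $|\xi|\ge2$. Since $\lambda_1\le1$, for large $u$ we have
$$-\lambda_1\omega''-b\,\omega'\ge3\omega-C_0 .$$
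Fix $\beta'\in(0,\beta+2\sigma)$. For $u\le T$ define
$$\eta(u)=T^{-5/2}e^{u-T}+e^{-\beta'u},\qquad B=\eta\,\omega+(C_0+1)\,u^{-9/4}\int_u^Tv^{9/4}\eta(v)\,dv .$$
Using $\eta_u\le\eta$, we find
$$B_\tau-\lambda_1B''-bB'\ge\frac9{4u}B+e^{-\beta'u}.$$

Choose $C_1$ large, independently of $T$. By (5.2), $|\phi|<C_1B$ holds at $u=T$. It also holds on the lateral boundary of $\mathcal D$, where $\omega=e^{4\sigma u}$. At a highest point of contact we would have $N=C_1B$, which contradicts (5.1). Hence $|\phi|\le C_1B$.

Since $\frac94<\frac52$, the terms containing $T^{-5/2}$ disappear as $T\to\infty$. We are left with $|\phi|\le Ce^{-\beta'u}\omega$. On $\xi^2\le16\sigma u$ we have $\omega\le e^{\sigma u}$, so $\phi=O_{\beta+\sigma}$ there. Step 1 now gives the lemma. ∎

### 5.2. The caps

**Lemma 5.3.** *If $\beta\le\frac54$ is admissible, then so is $\beta+\sigma$.*

*Proof.* On one side of the equator, regard $q=|p|$ and $l=1/q$ as functions of $(\rho,\tau)$ for $\rho^2\le2-2\sigma$. Differences are now taken at equal $\rho$. By (3.5), $l=O_0$ in this range.

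By (4.4), the annulus $2-4\sigma\le\rho^2\le2-2\sigma$ lies inside the region of Lemma 5.2. So $\delta\xi$ and $\delta l$ are $O_{\beta+\sigma}$ on this annulus.

The length of an interval of radii changes by stretching and by the flux through its ends. Thus $\partial_sl=k_ml-\partial_r(k_orl)$ at fixed $r$. In scaled variables this reads
$$l_\tau=-\frac\rho2l_\rho+\lambda\Big\{-q_{\rho\rho}+\Big(\frac l\rho\Big)_\rho+\frac{q_\rho}\rho+\frac q{\rho^2}+X\Big\},\qquad X=(\rho\,l\,tE_o)_\rho-l\,tE_m .$$
The expression in braces equals $(\rho\,l\,tk_o)_\rho-l\,tk_m$, so it is $O_0$. Points with equal $\rho$ have $\delta\ell=O_\beta$, so Lemma 5.1 gives $\delta X=O_{\beta+2\sigma}$.

Put $D=\delta l$ and $A=q_1q_2$, so that $\delta q=-AD$. Kato's inequality gives, in the sense of distributions,
$$|D|_\tau\le-\frac\rho2|D|_\rho+\lambda_1\Big\{(A|D|)_{\rho\rho}+\Big(\frac{|D|}\rho\Big)_\rho-\frac{(A|D|)_\rho}\rho-\frac{A|D|}{\rho^2}\Big\}+O_{\beta+\sigma}.$$
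Let $\psi=e^{\Lambda\rho^2}$ with $\Lambda=2/\sigma$. The adjoint of the operator on the right, applied to $\psi$ and divided by $\psi$, is
$$\lambda_1A\Big(4\Lambda+4\Lambda^2\rho^2-\frac2{\rho^2}\Big)+\frac12+\Lambda(\rho^2-2\lambda_1).$$
The first term is negative for small $\rho$. Elsewhere it tends to zero, because $A\rho^2\le C/u$ by (4.7). So the whole expression is at most $-1$ for large $u$.

Let $\chi$ be a cutoff which falls from $1$ to $0$ across the annulus, and set $Y=\int\chi\psi|D|\,d\rho$. No boundary term arises at the pole, since $D=O(\rho^2)$ there. Hence
$$Y_\tau\le-Y+O_{\beta+\sigma}.$$
As $Y=O_0$, integration from $\tau=-\infty$ gives $Y=O_{\beta+\sigma}$.

Since $|d\xi|=l\,d\rho$, it follows that $\delta\xi=O_{\beta+\sigma}$ at every radius of the cap, including the pole. Since $|\rho'|\le1$, we get $\delta\rho=O_{\beta+\sigma}$ at equal $\xi$ on both caps. Lemma 5.2 covers the remaining region. ∎

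### 5.3. Identification of the ends

**Proposition 5.4.** *There are a diffeomorphism $\Phi$ between the ends of $M_1$ and $M_2$ and a constant $c_0$ such that*
$$|\Phi^*g_2-g_1|\le Cf_1^{-9/8},\qquad f_2\circ\Phi-f_1\to c_0 .$$

*Proof.* By Lemma 5.3, $\frac54$ is admissible. Lemma 5.2 then gives $\delta\lambda=O_{5/4}$.

Let $x\in[0,1]$ be the distance from the left pole divided by $L$. Let $\Phi$ preserve $t$, $x$ and the angular variable. In normal coordinates of the levels at their poles, $\Phi$ is a dilation, so it is smooth across the axis. In the coordinates $(t,x)$,
$$g=\frac{\lambda^2}{1-R}\,dt^2+L^2(dx-v\,dt)^2+r^2g_{S^2},\qquad v=\lambda\Big(\int_0^xk_m-x\int_0^1k_m\Big).$$

Admissibility gives $L_2/L_1=1+O_{5/4}$. Lemma 5.1, applied to $\rho/\ell$, gives $r_2/r_1=1+O_{5/4}$ up to the poles. Lemmas 2.4 and 5.1 give $\delta R=O_{3/2}$ and $\delta k_m=O_2$, so $L_2\,\delta v=O_{3/2}$. Hence $\Phi^*g_2-g_1=O_{5/4}$.

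Finally, $d(s_1-s_2)/dt=\delta\lambda$ is integrable in $t$. ∎

## 6. Global rigidity

The argument of this section is Deng's [D, Section 11].

**Proposition 6.1.** *Two solitons in $\mathcal S$, different from $\mathrm{Bry}^4$ and with the same phase, are isometric.*

*Proof.* Call them $(M,g,f)$ and $(\hat M,\hat g,\hat f)$, ordered so that $c_0\ge0$ in Proposition 5.4. For a map $F:M\to\hat M$, let $a_1\ge\dots\ge a_4$ be the eigenvalues of $F^*\hat g$. We say that $F$ is *2-contracting* if $a_1+a_2\le2$.

*Step 1. An initial map.* Extend $\Phi$ over the core to a smooth map $M\to\hat M\cong\mathbb R^4$. It is proper and has degree $\pm1$. Let $\varphi_v$ be the flow of $-\nabla\hat f$. It decreases the squared length of a vector $\zeta$ at the rate $2\,\mathrm{Ric}(\zeta,\zeta)$.

By (4.7) and Proposition 5.4, at a large height $s$ and for any $\vartheta\ge0$, the map $\varphi_\vartheta\circ\Phi$ satisfies
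$$a_1+a_2\le2+Cs^{-9/8}-\frac{c\min(\vartheta,1)}{s\log s}.\tag{6.1}$$
If $\vartheta$ depends on $s$ and $|\vartheta'|\le1$, the right side increases by at most $C|\vartheta'|$.

Take $\vartheta=\vartheta_0\ge1$ for $s\le s_0$, and continue by
$$\vartheta'=-\frac{\epsilon\,\chi(s)}{s\log s}\cdot\frac{\vartheta}{1+\vartheta},$$
where $\chi$ rises from $0$ to $1$ on $[s_0,2s_0]$. Then $\vartheta\to0$, and $\vartheta\ge1/\log s$ for $s\ge s_0$. Choose $\epsilon$ small and then $s_0$ large, both independently of $\vartheta_0$. By (6.1), the map $F_0=\varphi_{\vartheta(f)}\circ\Phi$ is 2-contracting on $\{f\ge s_0\}$.

On compact sublevel sets $\varphi_v$ contracts exponentially. So $F_0$ is 2-contracting everywhere when $\vartheta_0$ is large. It has degree $\pm1$, and $\hat f\circ F_0-f\to c_0$.

*Step 2. The flow.* Starting from $F_0$, solve
$$\partial_vF=\operatorname{tr}\nabla dF+dF(\nabla f)-\nabla\hat f(F).\tag{6.2}$$
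After conjugation by the two gradient flows, this is the harmonic map heat flow between the canonical Ricci flows. Their curvatures are bounded with all derivatives. So a solution with bounded differential exists for a time depending only on the initial bound for $|dF|$; see [BK, Appendix A].

Let $\Delta_f=\Delta+\nabla f\cdot\nabla$, so that $\Delta_ff=1$. Let $K_{ik}>0$ be the sectional curvatures of $\hat g$ in a singular frame of $dF$. In the Bochner formula, the Ricci curvature of $g$ cancels against $\nabla^2f$. We get, in the barrier sense,
$$(\partial_v-\Delta_f)(a_1+a_2)\le2K_{12}(2a_1a_2-a_1-a_2)+2\sum_{i\le2<k}K_{ik}\,a_i(a_k-1).$$
The right side is nonpositive when $a_1+a_2=2$. Scaling all the $a_i$ by a common factor shows that it is at most $C(a_1+a_2-2)$ when $a_1+a_2\ge2$.

The maximum principle, with small multiples of $e^{C'v}(1+f)$ as barriers, shows that $F$ stays 2-contracting. Hence the solution exists for all $v\ge0$.

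*Step 3. The potential.* The function $P=\hat f\circ F-f$ satisfies
$$(\partial_v-\Delta_f)P=\hat R-\operatorname{tr}F^*\widehat{\mathrm{Ric}}=\sum_{i<k}(2-a_i-a_k)K_{ik}\ge0 .\tag{6.3}$$
Also $\Delta_fe^{-f/2}\le-\frac14e^{-f/2}$. Thus, for every $\eta>0$,
$$P\ge c_0-\eta-C_\eta e^{-f/2-v/4}.\tag{6.4}$$
The comparison is justified at infinity by $P\ge-f$ and small multiples of $e^{5v}(1+f)^2$.

By (6.4) the homotopy is proper. So each $F_v$ has nonzero degree and maps some point $x_v$ to $\hat o$. There $P=-f(x_v)$. Hence (6.4) forces $c_0=0$ and $x_v\to o$, and therefore $F_v(o)\to\hat o$.

By interior estimates, time translates of $F$ subconverge to an eternal solution of (6.2). On this limit $P\ge0$, with equality at $o$. The strong maximum principle gives $P\equiv0$, and (6.3) gives $a_i=1$ for all $i$. The limit is a local isometry between complete simply connected manifolds, hence an isometry. ∎

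## 7. Realization of the phase and the classification

**Theorem 7.1** (Lai [L, Lemma 2.3, proof of Theorem 1.1, Corollary 3.5]). *There are continuous paths $E_{i,\mu}$, $\mu\in[0,1]$, of $O(3)\times\mathbb Z_2$-symmetric expanding solitons, based at their fixed points and with $R=1$ there, such that the following hold.*

1. *Every sequence $E_{i,\mu_i}$ with $i\to\infty$ subconverges smoothly and equivariantly to a steady soliton on $\mathbb R^4$ with nonnegative curvature operator.*
2. *After passing to a subsequence, the endpoints converge to $\mathrm{Bry}^4$ and $\mathrm{Bry}^3\times\mathbb R$.*
3. *The limits with positive curvature operator are noncollapsed.*

These are the paths used to define $\mathcal L$. We also need the following observation from [D].

**Lemma 7.2.** *Suppose that a steady soliton with nonnegative curvature operator has a standard isometric $O(3)$-action. Then its curvature operator is positive, or it splits off a line along the axis.*

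*Proof.* At a point of the axis, with unit tangent $e_0$, the curvature operator is a scalar on $e_0\wedge\mathbb R^3$. We apply Hamilton's strong maximum principle [Ham].

If the scalar is zero, then $\mathrm{Ric}(e_0,e_0)=0$ and the soliton splits. Otherwise the image of the curvature operator is a Lie subalgebra of constant rank containing $e_0\wedge\mathbb R^3$. So it is all of $\mathfrak{so}(4)$. ∎

Let $\mathcal C$ be the set of all limits along the subsequence of paths in part 2 of Theorem 7.1. It is compact and connected, since the paths are connected and their endpoints converge. If a member of $\mathcal C$ splits, its other factor is rotationally symmetric and nonflat, hence $\mathrm{Bry}^3$. So $\mathcal C$ consists of $\mathrm{Bry}^4$, $\mathrm{Bry}^3\times\mathbb R$ and members of $\mathcal L$.

**Proposition 7.3.** *Set $\Theta(\mathrm{Bry}^4)=-\infty$ and $\Theta(\mathrm{Bry}^3\times\mathbb R)=+\infty$. Then $\Theta:\mathcal C\to[-\infty,+\infty]$ is continuous.*

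*Proof.* On a member of $\mathcal C$, a geodesic from $o$ perpendicular to the axis is fixed by the reflection. It therefore meets each level at an orbit with $p=0$. Along it $dy/ds\ge1$, by (2.3). The value of $J$ at its point with $y=e^u$ thus depends continuously on the member. This value is $j(u)$. It equals $1$ on $\mathrm{Bry}^4$ and $0$ on the product.

Let $M_i\to M$ in $\mathcal C$. If $M\in\mathcal L$, apply (4.5) at a fixed large $u$ and let $i\to\infty$. We get
$$\limsup_i|\Theta(M_i)-\Theta(M)|\le Cj(u)^{1/2},$$
and the right side is arbitrarily small.

In the other two cases we may assume that $M_i\in\mathcal L$. Fix a large $u_0$.

If $M=\mathrm{Bry}^4$, then $j_i(u_0)\to1$. So for large $i$ there is $u_i\ge u_0$ with $j_i(u_i)=\epsilon_0/2$. By (4.5), $\Theta(M_i)\le C-2u_0$.

If $M$ is the product, then $j_i(u_0)\to0$. By (4.6), for large $i$ there is $u_i\ge u_0$ with $j_i(u_i)=2e^{-u_i/4}$. By (4.5), $\Theta(M_i)\ge\frac12e^{u_i/4}-Cu_i$.

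Since $u_0$ is arbitrary, $\Theta(M_i)\to\Theta(M)$ in both cases. ∎

*Proof of Theorem 1.1.* By Proposition 4.3, the phase is a well-defined function of the isometry class of any $M\in\mathcal S$ other than $\mathrm{Bry}^4$. By Proposition 7.3 and the connectedness of $\mathcal C$, it takes every real value on $\mathcal L$. By Proposition 6.1, it is injective on $\mathcal L$, and $M$ is isometric to the member of $\mathcal L$ with the same phase. ∎

*Proof of Corollary 1.3.* We argue as in [D, Section 12]. Suppose first that $\mathrm{Ric}$ has a null direction. A theorem of Deng and Hao, quoted there, says that $M$ is diffeomorphic to $\mathbb R^4$. By [GLX, Theorem 1.1], $M$ then splits off a line. The other factor is a noncollapsed steady soliton, so it is $\mathbb R^3$ or $\mathrm{Bry}^3$ by [Br].

Suppose next that $\mathrm{Ric}>0$. The curvature operator of a warped product $h+r^2g_{S^2}$ has an eigenbasis of decomposable two-forms, so it is nonnegative. By Lemma 7.2 it is positive, and Theorem 1.1 applies. ∎
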